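\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand\L{\Lambda}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathcal{T}}
\newcommand\HH{\mathcal{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\EE{\mathbb{E}}

\title[Numerical semigroups with a given Frobenius number]{The number of numerical semigroups with a given Frobenius number is not P-recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an asymptotic expansion with infinitely many exponential terms for the number $N_f$ of numerical semigroups with Frobenius number $f$. It begins
$$C_0(f)\,2^{f/2}-C_1(f)\,6^{f/6}+C_2(f)\,192^{f/18}-\cdots,$$
where the coefficients are positive and periodic. The first term is due to Backelin. It follows that $N_f$ satisfies no linear recurrence with polynomial coefficients, and that the generating function for numerical semigroups by genus and Frobenius number is not D-finite.

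We also show that the number of semigroups of genus $g$ with infinitely many descendants in the semigroup tree is asymptotic to $C\theta^g$, where $\theta^4=\theta+1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A {\em numerical semigroup}, or simply a {\em semigroup}, is an additive submonoid $\L$ of $\N_0$ that omits only finitely many integers, its {\em gaps}. The {\em genus} $g=g(\L)$ is the number of gaps, the {\em Frobenius number} $f=f(\L)$ is the largest gap, and the {\em multiplicity} $\lambda_1$ is the smallest positive element. The {\em depth} of $\L$ is $\lceil (f+1)/\lambda_1\rceil$. Joining each $\L\ne\N_0$ to its parent $\L\cup\{f\}$ arranges all semigroups in a tree $\T$ whose levels are indexed by the genus.

There are two classical counting problems. The first concerns the number $n_g$ of semigroups of genus $g$. Elizalde~\cite{E} bounded $n_g$ from both sides by comparing $\T$ with generating trees whose generating functions are rational or algebraic. Zhai~\cite{Zhai} then proved the conjecture of Bras-Amor\'os~\cite{B} that $n_g$ grows like the Fibonacci numbers. Bacher~\cite{Bacher} and Zhu~\cite{Zhu} obtained exponentially smaller error terms, and Liu~\cite{Liu} recently showed that $n_g$ is nondecreasing.

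The second problem, posed by Wilf~\cite{W}, concerns the number $N_f$ of semigroups with Frobenius number $f$. Backelin~\cite{Back} proved that $N_f\sim C_0(f)\,2^{f/2}$, where $C_0(f)$ depends only on the parity of $f$. Li~\cite{Li} counted the semigroups of each fixed depth up to a subexponential factor. For depth $4$, his count is $6^{f/6+o(f)}$.

Behind these estimates lies the question of whether semigroups can be counted exactly by generating functions like those in~\cite{E}. Recall that a power series is {\em D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients. Equivalently, its coefficients are {\em P-recursive}: they satisfy a linear recurrence with polynomial coefficients. Rational and algebraic series are D-finite. The purpose of this paper is to answer the question in the negative for Wilf's problem, and hence for any enumeration of $\T$ that records the Frobenius number.

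We do so by finding infinitely many terms after Backelin's. Define
\begin{equation}\label{eq:ak}
a_0=2,\qquad a_{k+1}=\Big(1-\frac1{(k+2)^2}\Big)a_k^3,\qquad r_k=a_k^{1/(2\cdot3^k)}.
\end{equation}
The numbers $r_k$ decrease strictly to a limit $r_\infty\approx1.3372$ (see Table~\ref{tab:rates}). We prove that for every $K$,
\begin{equation}\label{eq:main}
N_f=\sum_{k=0}^{K-1}(-1)^k\,C_k(f)\,r_k^{\,f}+O(r_K^{\,f}),
\end{equation}
where $C_k(f)$ is strictly positive and depends only on $f$ modulo $2\cdot3^k$. Each term gives a pole of $\sum N_fz^f$, whereas a D-finite series has only finitely many singularities. We do not decide whether the one-variable sequence $n_g$ is P-recursive.

\begin{table}[htb]
$$\begin{array}{|r|r|r|r|}
\hline
k & a_k & r_k & 2\cdot 3^k\\ \hline
0 & 2 & 1.4142 & 2\\
1 & 6 & 1.3480 & 6\\
2 & 192 & 1.3392 & 18\\
3 & 6635520 & 1.3376 & 54\\ \hline
\end{array}$$
\caption{\label{tab:rates} The first growth rates in equation~(\ref{eq:main}), with the periods of their coefficients.}
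\end{table}

The method can be summarized as follows. As in~\cite{Back}, we fix the elements of $\L$ below $f/2$ and count the ways to choose the others. We write this count as a probability in a model with independent bits. Conditioning on the constraints imposed by the smallest element gives the same model back, with the parameter $1/2$ replaced by $1/3$, then by $1/4$, and so on. At each step the match is exact if two consecutive scales have ratio greater than $3$. The failure at ratio $3$ has a definite sign, and it produces the next term of~(\ref{eq:main}).

In Section~\ref{sec:model} we set up the model and prove these identities. In Section~\ref{sec:upper} we prove the upper bound that controls all other configurations. In Section~\ref{sec:expansion} we derive a functional equation and deduce~(\ref{eq:main}). Finally, in Section~\ref{sec:infinite} we find the asymptotic number of semigroups of genus $g$ with infinitely many descendants in $\T$, for which upper bounds were given in~\cite{E}.

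For $k\ge0$ we use the constants
$$p_k=\frac1{k+2},\qquad \rho_k=1-p_k^2,\qquad c_k=-\log\rho_k,\qquad \ell_k=-\log(1-p_k).$$
The coefficient of $z^f$ in a series $S$ is written $[z^f]S$. Asymptotic estimates are for fixed $k$.

\section{A random model for semigroups}\label{sec:model}

\subsection{Splitting at half the Frobenius number}

We treat the two parities of $f$ separately. Fix $\sigma\in\{0,1/2\}$, and let $\HH$ be the set of positive numbers in $\sigma+\mathbb{Z}$. Sums and differences of two elements of $\HH$ are integers. For a finite set $B\subset\HH$, let $b_1>b_2$ be its two largest elements, with the convention that a missing element is taken to be $0$.

We consider variables $T_t$ for $t\in\N_0$ and $V_v$ for $v\in\HH$, with values in $\{0,1\}$. We always have $T_0=1$. Two kinds of probability measures are needed.
\begin{itemize}
\item Under $\PP_k$, the variables other than $T_0$ are independent, and each equals $1$ with probability $p_k$.
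\item Under $\QQ_k^b$, where $b\in\HH$, only indices less than $b$ are used. The $\lceil b\rceil-1$ pairs $(T_t,V_{b-t})$ with $0<t<b$ are independent. Each takes the values $(1,0)$, $(0,1)$, $(0,0)$ with probabilities $p_k$, $p_k$, $1-2p_k$.
\end{itemize}
For finite sets $B\subset\HH$ and $G\subset\N_0$, let $E(B,G)$ be the event that
\begin{enumerate}
\item[(i)] $T_tV_v=0$ whenever $t+v\in B$,
\item[(ii)] $T_t=0$ for all $t\in B+B$, and
\item[(iii)] $T_t=1$ for all $t\in G$.
\end{enumerate}
Define
$$W_k(B,G)=\frac{\PP_k(E(B,G))}{(k+1)^{|B|}},\qquad A_k(b;B,G)=\frac{\QQ_k^b(E(B,G))}{(k+1)^{|B|}},$$
the latter for $b>2b_1$ and $G\subset[0,b)$. Note that $W_k(B,G)\le W_k(B,\emptyset)$.

For $b\in\HH$ and $B\subset\HH\cap(0,b)$, let $N(b;B)$ be the number of semigroups with Frobenius number $2b$ whose positive elements less than $b$ form the set $b-B$. Thus $N_{2b}=\sum_B N(b;B)$.

\begin{lemma}\label{lem:start}
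If $b>2b_1$, then
\begin{equation}\label{eq:start}
N(b;B)=2^{\lceil b\rceil-1}A_0(b;B,\emptyset).
\end{equation}
\end{lemma}

\begin{proof}
Since $2b\notin\L$, we have $b\notin\L$. It remains to decide which of the $\lceil b\rceil-1$ integers in $(b,2b)$ belong to $\L$. Set $T_t=1$ if $2b-t\notin\L$, and $V_v=1$ if $b+v\in\L$. A uniformly random choice then has law $\QQ_0^b$.

A sum of two elements greater than $b$ exceeds $2b$. For $\beta\in B$ we have $(b-\beta)+(b+v)=2b-(\beta-v)$, so these sums all lie in $\L$ exactly when (i) holds. For $\beta,\beta'\in B$, the sum $(b-\beta)+(b-\beta')=2b-(\beta+\beta')$ is greater than $b$, so these sums all lie in $\L$ exactly when (ii) holds.
\end{proof}

\subsection{Passing from one model to the next}

A direct computation shows that conditioning $\PP_k$ on the event
\begin{equation}\label{eq:cond}
T_tV_{b-t}=0\quad\mbox{for all }0<t<b
\end{equation}
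turns the law of the variables with index less than $b$ into $\QQ_{k+1}^b$. Indeed, $p_k(1-p_k)/(1-p_k^2)=p_{k+1}$. The event~(\ref{eq:cond}) has probability $\rho_k^{\lceil b\rceil-1}=\rho_k^{\,b+\sigma-1}$. Let $\kappa_k=(k+1)(k+2)^{-2}\rho_k^{\sigma-1}$.

\begin{lemma}\label{lem:peel}
If $b>2b_1$ and $G\subset[0,b)$, then
\begin{equation}\label{eq:peel}
W_k(B\cup\{b\},G)=\kappa_k\,\rho_k^{\,b}\,A_{k+1}(b;B,G).
\end{equation}
\end{lemma}

\begin{proof}
The event $E(B\cup\{b\},G)$ consists of $E(B,G)$, the event~(\ref{eq:cond}), and the vanishing of $V_b$, $T_{2b}$ and $T_{b+\beta}$ for $\beta\in B$. These last $|B|+2$ variables are distinct and do not occur in the other two events. Therefore
$$W_k(B\cup\{b\},G)=\frac{(1-p_k)^{|B|+2}}{(k+1)^{|B|+1}}\;\rho_k^{\,b+\sigma-1}\;\QQ_{k+1}^b(E(B,G)).$$
Now use that $(1-p_k)/(k+1)=1/(k+2)$.
\end{proof}

For $b_1<b\le2b_1$, we {\em define} $A_0(b;B,\emptyset)$ by equation~(\ref{eq:start}) and $A_{k+1}(b;B,G)$ by equation~(\ref{eq:peel}). Both equations then hold for all $b>b_1$.

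The next lemma compares the paired model with the independent one. Let $\gamma_k=(k+1)^{-2}$.

\begin{lemma}\label{lem:compare}
Suppose that $b>2b_1$ and $G\subset[0,b-b_1)$. Then $A_k(b;B,G)\le W_k(B,G)$. If moreover $b>2b_1+b_2$, then
$$A_k(b;B,G)=\begin{cases} W_k(B,G) & \mbox{if } b>3b_1,\\
W_k(B,G)-\gamma_k\,W_k(B,G\cup\{3b_1-b\}) & \mbox{if } b\le 3b_1.\end{cases}$$
\end{lemma}

\begin{proof}
Reveal the variables $T_t$ with $t<b-b_1$. The other variables that occur in $E(B,G)$ belong to the pairs $(T_{b-v},V_v)$ with $v\le b_1$. Under both $\PP_k$ and $\QQ_k^b$, the revealed variables have the same law, and these pairs are independent of them and of each other.

The revealed values decide (iii) and part of (ii). Since $b_1<b-b_1$, they also determine which $V_v$ must vanish for (i) to hold. So all that remains is to require certain variables in the pairs to vanish. If one variable of a pair must vanish, the probability is $1-p_k$ under both measures. If both must vanish, it is $(1-p_k)^2$ under $\PP_k$ and $1-2p_k=(1-\gamma_k)(1-p_k)^2$ under $\QQ_k^b$. Hence
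$$\QQ_k^b(E(B,G))=\EE_k\big[\mathbf 1_{E(B,G)}\,(1-\gamma_k)^J\big],$$
where $\EE_k$ is the expectation under $\PP_k$, $J$ is the number of pairs of the second kind, and $0^0=1$. This proves the inequality.

A pair counted by $J$ has $v\le b_1$ and $b-v\in B+B$, so $J=0$ if $b>3b_1$. Suppose that $2b_1+b_2<b\le3b_1$. Then $b-v>b_1+b_2$, which forces $b-v=2b_1$. For this pair, $v=b-2b_1>b_2$, so (i) requires $V_v=0$ exactly when $T_{b_1-v}=1$. Thus $J=T_{3b_1-b}$, and the formula follows.
\end{proof}

\section{An upper bound}\label{sec:upper}

The identities above involve only the largest elements of $B$. In this section we show that summing over all the other elements costs only a subexponential factor.

We use two known inequalities. The first is Finner's~\cite{F}: if nonnegative functions $\phi_i$ depend on independent variables, and each variable is used by at most $r$ of the functions, then $\EE\prod_i\phi_i\le\prod_i(\EE\phi_i^r)^{1/r}$.

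The second comes from negative association~\cite{JP}. Two $\{0,1\}$-valued variables with nonpositive covariance are negatively associated, and a union of independent negatively associated families is again negatively associated. For such a family, decreasing events $E_i$ that depend on disjoint sets of variables satisfy $\Pr(\bigcap_i E_i)\le\prod_i\Pr(E_i)$. This applies to $\QQ_k^b$, also after further independent variables are adjoined.

\begin{lemma}\label{lem:freeze}
Let $X_1,\dots,X_n$ and $Y_1,Y_2,\dots$ be independent $\{0,1\}$-valued variables, each equal to $1$ with probability $p$. Let $M_1,\dots,M_n$ be sets of $r$ indices each, with no index lying in more than $r$ of them. Then
$$\Pr(X_iY_j=0\mbox{ for all $i$ and all }j\in M_i)\le\big(2^{1/r}(1-p)\big)^n.$$
\end{lemma}

\begin{proof}
The probability equals $\EE\prod_i\phi_i$, where $\phi_i=1$ if $Y_j=0$ for all $j\in M_i$, and $\phi_i=1-p$ otherwise. Since $\EE\phi_i^r\le2(1-p)^r$, the result follows from Finner's inequality.
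\end{proof}

We also need the numerical inequalities
\begin{equation}\label{eq:ell}
\ell_k\ge2c_k+c_{k+1}\quad(k\ge0),\qquad \ell_k\ge3c_k\quad(k\ge1).
\end{equation}
With $n=k+2$, they are equivalent to $(n-1)(n+2)\ge n^2$ for $n\ge2$, and to $n^4-2n^3-2n^2+n+1\ge0$ for $n\ge3$.

Let $\Phi_k(b_1,b_2)$ be the sum of $W_k(B,\emptyset)$ over all nonempty sets $B$ with given $b_1$ and $b_2$. The device of locating a cluster of constraints in a short interval, used in the next proof, comes from~\cite{Zhu,Li}.

\begin{prop}\label{prop:bound}
As $b_1\to\infty$, uniformly in $b_2$,
$$\Phi_k(b_1,b_2)\le\exp\big(-c_kb_1-c_{k+1}\min\{b_2,b_1/2\}+o(b_1)\big).$$
\end{prop}

\begin{proof}
Write $b=b_1$. Fix an integer $r\ge2$ and let $\varepsilon=1/r$. Below, $b$ is large in terms of $r$, and the constants in $O(\varepsilon b)$ do not depend on $r$.

Divide $(0,b]$ into $r$ intervals of length $\varepsilon b$. Let $(a,a+\varepsilon b]$ be the last one that contains at least $r$ elements of $B$, and let $a=0$ if there is none. Put $B^+=B\cap(a,b]$ and $B^-=B\cap(0,a]$. The set $B^+$ contains $b$, and also $b_2$ if $b_2\neq0$. The number of possibilities for $(a,B^+)$ is at most
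$$r\,2^{\varepsilon b+1}(b+2)^{r^2}=e^{O(\varepsilon b)}.$$
Fix one of them, and let $\Sigma$ be the sum of $W_k(B^+\cup B^-,\emptyset)$ over all $B^-\subset\HH\cap(0,a]$. It is enough to prove the stated bound for $\Sigma$ with error $O(\varepsilon b)$, since $r$ is arbitrary.

If $a>0$, choose a set $R\subset B^+\cap(a,a+\varepsilon b]$ of size $r$. For $\beta\in\HH\cap(0,a]$, let $U_\beta$ be the indicator of $\beta\in B^-$. Conditions (i) and (ii) imply the events
\begin{align*}
E_1:&\quad U_\beta T_{\beta+w}=0 &&\mbox{for all }\beta\in\HH\cap(0,a],\ w\in R,\\
E_2:&\quad T_tV_{w-t}=0 &&\mbox{for all }1\le t\le a,\ w\in R,
\end{align*}
which are vacuous if $a=0$. The event $E_1$ involves the $U_\beta$ and the $T_t$ with $a<t\le2a+\varepsilon b$. The event $E_2$ involves the $T_t$ with $t\le a$ and the $V_v$ with $v<a+\varepsilon b$.

For any $j\ge0$, summing over $B^-$ with weight $(j+1)^{-|B^-|}$ amounts to taking the $U_\beta$ independent, equal to $1$ with probability $p_j$, and multiplying by $e^{a\ell_j+O(1)}$. We distinguish two cases.

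Suppose first that $2a+\varepsilon b\ge b$. Take $j=k$. The events $E_1$ and $E_2$ are independent under $\PP_k$, and by Lemma~\ref{lem:freeze} each has probability at most $e^{-a\ell_k+O(\varepsilon b)}$. Using~(\ref{eq:ell}),
$$\Sigma\le e^{-a\ell_k+O(\varepsilon b)}\le\exp\big(-c_kb-c_{k+1}b/2+O(\varepsilon b)\big).$$

Suppose now that $2a+\varepsilon b<b$. We keep three further consequences of (i) and (ii): the event~(\ref{eq:cond}), the vanishing of $T_{b+\beta}$ for $\beta\in B^-$, and
$$E_3:\quad T_tV_{b_2-t}=0\quad\mbox{for all $t$ with }2a+\varepsilon b<t<b_2-a-\varepsilon b.$$
As in Lemma~\ref{lem:peel}, this gives
$$\Sigma\le\rho_k^{\lceil b\rceil-1}\sum_{B^-}(k+2)^{-|B^-|}\,\QQ_{k+1}^b(E_1\cap E_2\cap E_3).$$
Take $j=k+1$. The events $E_1$, $E_2$ and the individual conditions in $E_3$ are decreasing and depend on disjoint sets of variables. By negative association, we may multiply their probabilities.

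None of these events involves both members of a pair $(T_t,V_{b-t})$. For $E_2$ this is because $2a+\varepsilon b<b$, and for $E_3$ it is because $b_2\ne b$. So the variables within each event are independent. By Lemma~\ref{lem:freeze}, each of $E_1$ and $E_2$ has probability at most $e^{-a\ell_{k+1}+O(\varepsilon b)}$. There are at least $b_2-3a-2\varepsilon b-1$ conditions in $E_3$, and each has probability $\rho_{k+1}$. Therefore
\begin{align*}
\Sigma&\le\exp\big(-c_kb-a\ell_{k+1}-c_{k+1}(b_2-3a)+O(\varepsilon b)\big)\\
&\le\exp\big(-c_kb-c_{k+1}b_2+O(\varepsilon b)\big),
\end{align*}
again by~(\ref{eq:ell}).
\end{proof}

For semigroups of small multiplicity we use the following result.

\begin{theorem}[\cite{Li}]\label{thm:Li}
For fixed $q\ge2$, the number of semigroups with Frobenius number $f$ and depth $q$ is $\lfloor (q+1)^2/4\rfloor^{f/(2q-2)+o(f)}$.
\end{theorem}

\begin{corollary}\label{cor:deep}
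Uniformly in $G\subset[0,b)$, where $G=\emptyset$ if $k=0$, we have
$$\sum_{B:\ b/2\le b_1<b}A_k(b;B,G)\le\exp\big(-c_kb/2+o(b)\big).$$
\end{corollary}

\begin{proof}
For $k\ge1$, equation~(\ref{eq:peel}) bounds the sum by $\kappa_{k-1}^{-1}\rho_{k-1}^{-b}\sum_{b/2\le b_1<b}\Phi_{k-1}(b,b_1)$, and Proposition~\ref{prop:bound} applies.

For $k=0$, put $f=2b$. By equation~(\ref{eq:start}), we must show that at most $3^{f/4+o(f)}$ semigroups with Frobenius number $f$ have $\lambda_1\le f/4$. These have depth $q\ge5$. Theorem~\ref{thm:Li} covers $5\le q\le20$, because $(q+1)^2/4\le3^{(q-1)/2}$ for $q\ge5$. If $q>20$, then $\lambda_1<(f+1)/20$. A semigroup is determined by its least element in each class modulo $\lambda_1$, so for each such $\lambda_1$ the number of semigroups is at most
$$q^{\lambda_1}\le\big(2(f+1)/\lambda_1\big)^{\lambda_1}\le40^{(f+1)/20}.$$
This suffices, since $40^{1/20}<3^{1/4}$.
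\end{proof}

\section{The asymptotic expansion}\label{sec:expansion}

\subsection{A functional equation}

Let $L_k=a_kz^{2\cdot3^k}$, so that $L_{k+1}=\rho_kL_k^3$ by equation~(\ref{eq:ak}). For $b\in\HH$, we write $L_k^b$ for the monomial $a_k^bz^{2\cdot3^kb}$. At the point $z_\infty=1/r_\infty$ we have $L_k=e^{\eta_k}$, where
$$\eta_k=2\cdot3^k\log(r_k/r_\infty)=\frac{c_k}3+\frac{c_{k+1}}9+\frac{c_{k+2}}{27}+\cdots.$$
Since the $c_k$ are strictly decreasing,
\begin{equation}\label{eq:eta}
3\eta_k=c_k+\eta_{k+1},\qquad 0<\eta_{k+1}<\eta_k<c_k/2.
\end{equation}

A {\em state of level $k$} is a pair $(B,\delta)$, where $B\subset\HH$ is finite and $\delta=(\delta_0,\dots,\delta_{k-1})\in\N_0^k$. To a state we associate
$$G=\{\delta_0,\dots,\delta_{k-1}\},\qquad \mu=\max G,\qquad D=\prod_{i<k}L_i^{-\delta_i},$$
with $\mu=0$ and $D=1$ if $k=0$. Define
\begin{equation}\label{eq:Sk}
S_k(z)=\sum_{(B,\delta)}\ \sum_{\substack{b\in\HH\\ b>b_1+\mu}}A_k(b;B,G)\,L_k^b\,D.
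\end{equation}
Since $\delta_i<b$ for all $i$, the exponent of $z$ in $L_k^bD$ is at least $3^kb$. It is congruent to $2\sigma$ modulo $2$. So $S_k$ is a power series, and its coefficients are nonnegative. By equation~(\ref{eq:start}),
\begin{equation}\label{eq:S0}
\sum_{b\in\HH}N_{2b}\,z^{2b}=2^{\sigma-1}S_0(z).
\end{equation}

\begin{prop}\label{prop:func}
For every $k\ge0$,
\begin{equation}\label{eq:func}
S_k=\frac{X_k}{1-L_k}+Y_k-\gamma_k\kappa_k\,S_{k+1},
\end{equation}
where $X_k$ and $Y_k$ are power series that converge absolutely at $z_\infty$. The coefficients of $X_k$ are nonnegative. Every residue class modulo $2\cdot3^k$ of the same parity as $2\sigma$ contains an exponent whose coefficient in $X_k$ is positive.
\end{prop}

\begin{proof}
For each state, let $b^*$ be the smallest element of $\HH$ greater than both $b_1+\mu$ and $2b_1+b_2$. Let $Y'$ be the part of~(\ref{eq:Sk}) with $b<b^*$. Applying Lemma~\ref{lem:compare} to the terms with $b\ge b^*$, we get
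$$S_k=\frac{X_k}{1-L_k}+Y'-\gamma_k\sum_{(B,\delta)}\ \sum_{b^*\le b\le3b_1}W_k(B,G\cup\{3b_1-b\})\,L_k^b\,D,$$
where
$$X_k=\sum_{(B,\delta)}W_k(B,G)\,L_k^{b^*}D.$$
Let $Y''$ be the part of the last double sum that comes from states with $\mu\ge b_1-b_2$.

The remaining part is $\kappa_kS_{k+1}$. To see this, suppose that $\mu<b_1-b_2$ and put $\delta_k=3b_1-b$. The range $b^*\le b\le3b_1$ becomes $0\le\delta_k<b_1-b_2$. Thus the terms correspond bijectively to the states $(B\setminus\{b_1\},(\delta_0,\dots,\delta_k))$ of level $k+1$, together with an element $b_1>b_2+\max_{i\le k}\delta_i$ of $\HH$. This is the index set of $S_{k+1}$. By equation~(\ref{eq:peel}), each term equals
$$\kappa_k\,A_{k+1}(b_1;B\setminus\{b_1\},G\cup\{\delta_k\})\,L_{k+1}^{b_1}\,L_k^{-\delta_k}D.$$
This proves~(\ref{eq:func}) with $Y_k=Y'-\gamma_kY''$.

Next we show that the series $X_k$, $Y'$ and $Y''$, whose terms are nonnegative, converge at $z_\infty$. There $D\le\exp(-\eta_{k-1}\sum_i\delta_i)$ if $k\ge1$, so
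\begin{equation}\label{eq:delta}
\sum_\delta e^{\eta_k\mu}D<\infty
\end{equation}
because $\eta_k<\eta_{k-1}$. Let $\psi(y)=c_k+c_{k+1}\min\{y,1/2\}$. We claim that for $0\le y\le1$,
\begin{align}
\eta_k(2+y)&<\psi(y),\label{eq:I}\\
3\eta_k-\eta_{k-1}(1-y)&<\psi(y)\qquad(k\ge1).\label{eq:II}
\end{align}
The left sides are linear and $\psi$ is concave, so it is enough to check the endpoints. At $y=1$, both inequalities say that $\eta_{k+1}<c_{k+1}/2$. At $y=0$, they say that $2\eta_k<c_k$ and $\eta_{k+1}<\eta_{k-1}$. All of these hold by~(\ref{eq:eta}).

Taking $y=b_2/b_1$ in~(\ref{eq:I}) and using Proposition~\ref{prop:bound}, we see that
\begin{equation}\label{eq:decay}
e^{\eta_k(2b_1+b_2)}\,\Phi_k(b_1,b_2)
\end{equation}
decays exponentially in $b_1$, uniformly in $b_2$. We now consider each series in turn.

{\em The series $X_k$.} Since $b^*\le2b_1+b_2+\mu+1$, convergence follows from~(\ref{eq:delta}) and the decay of~(\ref{eq:decay}).

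{\em The series $Y'$.} All its terms have $b\le2b_1+b_2$. If $b>2b_1$, then $A_k(b;B,G)\le W_k(B,\emptyset)$ by Lemma~\ref{lem:compare}. There are at most $b_1+1$ such values of $b$ for each state, so these terms have a finite sum for the same reason as $X_k$. For the terms with $b\le2b_1$, fix $b$. There are at most $(b+1)^k$ choices of $\delta$, and $D\le1$. By Corollary~\ref{cor:deep}, these terms add up to at most $\exp((\eta_k-c_k/2)b+o(b))$. This is summable over $b$ by~(\ref{eq:eta}).

{\em The series $Y''$.} It is zero if $k=0$. Otherwise, each term is at most
$$W_k(B,\emptyset)\exp\big(3\eta_kb_1-\eta_{k-1}(b_1-b_2)\big).$$
Since $\mu<2b_1$, the number of pairs $(\delta,b)$ for a given $B$ is bounded by a polynomial in $b_1$. Convergence follows from Proposition~\ref{prop:bound} and inequality~(\ref{eq:II}).

Finally, take the states with $B=\emptyset$ and $\delta\in\{0,1,2\}^k$. Each contributes a positive term to $X_k$, with exponent $2\cdot3^kb^*-2\sum_i3^i\delta_i$. These exponents have the parity of $2\sigma$ and cover all the classes modulo $3^k$.
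\end{proof}

\subsection{Coefficients and singularities}

\begin{theorem}\label{thm:main}
There are functions $C_k(f)>0$, with $C_k(f)$ depending only on $f$ modulo $2\cdot3^k$, such that for every $K\ge0$,
$$N_f=\sum_{k=0}^{K-1}(-1)^k\,C_k(f)\,r_k^{\,f}+O(r_K^{\,f}).$$
The series $\sum_{f\ge1}N_fz^f$ continues meromorphically to the disk $|z|<1/r_\infty$, and it has a simple pole at $1/r_k$ for every $k\ge0$.
\end{theorem}

In particular, Backelin's approximation $C_0(f)2^{f/2}$ is too large for all large $f$, and its error has order exactly $6^{f/6}$.

\begin{proof}
Let $f\equiv2\sigma\pmod2$, and write $X_k=\sum_n x_nz^n$. Since $L_k=(r_kz)^{2\cdot3^k}$,
$$[z^f]\frac{X_k}{1-L_k}=\sum_{n\le f}x_nr_k^{\,f-n}=r_k^{\,f}\sum_{n}x_nr_k^{-n}+O(r_\infty^{\,f}),$$
where both sums are restricted to $n\equiv f\pmod{2\cdot3^k}$. The error estimate holds because $r_k^{\,f-n}\le r_\infty^{\,f-n}$ for $n>f$, and $X_k$ converges at $z_\infty$. By Proposition~\ref{prop:func}, the last sum is finite and positive, and $[z^f]Y_k=O(r_\infty^{\,f})$.

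Since $S_{k+1}$ has nonnegative coefficients, equation~(\ref{eq:func}) now gives
$$0\le[z^f]S_k\le[z^f]\Big(\frac{X_k}{1-L_k}+Y_k\Big)=O(r_k^{\,f})$$
for every $k$. Iterating~(\ref{eq:func}) and using~(\ref{eq:S0}), we obtain
\begin{equation}\label{eq:iter}
\sum_{b\in\HH}N_{2b}\,z^{2b}=\sum_{k=0}^{K-1}(-1)^k\,\alpha_k\Big(\frac{X_k}{1-L_k}+Y_k\Big)+(-1)^K\alpha_KS_K,
\end{equation}
where $\alpha_k=2^{\sigma-1}\prod_{i<k}\gamma_i\kappa_i>0$. Extracting coefficients proves the expansion.

The right side of~(\ref{eq:iter}) is meromorphic for $|z|<1/r_K$, and $K$ is arbitrary. For $k<K$, the only term that can be singular at $z=1/r_k$ is the one with denominator $1-L_k$. Its numerator there is nonzero and has sign $(-1)^k$ for both values of $\sigma$. So the pole remains when the even and odd parts are added.
\end{proof}

\begin{corollary}\label{cor:notDfinite}
The sequence $N_f$ is not P-recursive. The series $\sum_{\L\ne\N_0}x^{g(\L)}z^{f(\L)}$ satisfies no nontrivial linear differential equation in $z$ with coefficients in $\mathbb{C}[x,z]$. In particular, it is not rational, algebraic or D-finite.
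\end{corollary}

\begin{proof}
A solution of a linear differential equation with polynomial coefficients can be singular only at the finitely many zeros of the leading coefficient (see~\cite[Appendix B]{FS}). So the first statement follows from Theorem~\ref{thm:main}.

In the bivariate series, the coefficient of each $z^f$ is a polynomial in $x$. Given a differential equation for this series, divide it by the largest power of $x-1$ that divides all its coefficients, and set $x=1$. The result is a nontrivial equation for $\sum N_fz^f$, which is impossible.
\end{proof}

\section{Infinite chains}\label{sec:infinite}

Let $m_g$ be the number of semigroups of genus $g$ that have infinitely many descendants in $\T$. Elizalde~\cite{E} proved that the exponential growth rate of $m_g$ is at most $\sqrt2$. He also showed that Fibonacci growth of $n_g$, now known by~\cite{Zhai}, lowers this bound to $((1+\sqrt5)/2)^{1/2}\approx1.2720$. In this section we find the true rate. We use the following two results.

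\begin{theorem}[\cite{BB}]\label{thm:gcd}
A semigroup $\L\neq\N_0$ has infinitely many descendants in $\T$ if and only if its elements smaller than $f(\L)$ are all multiples of some integer $d\ge2$.
\end{theorem}

\begin{theorem}[\cite{Zhu}]\label{thm:Zhu}
The number of semigroups of genus $g$ with $f\ge3\lambda_1-1$ is $O(1.55^g)$.
\end{theorem}

The latter combines Zhu's bounds for the semigroups with $f=3\lambda_1-1$ and for those of depth at least $4$.

Let $m_g^{(d)}$ be the number of semigroups of genus $g$ whose elements below the Frobenius number are multiples of $d$. The next lemma is a counting form of the description of infinite chains in~\cite{BB}.

\begin{lemma}\label{lem:mgd}
For $g\ge1$ and $d\ge2$,
$$m_g^{(d)}=1+\#\{\Gamma\ne\N_0:\ g(\Gamma)+(d-1)f(\Gamma)\le g\}.$$
\end{lemma}

\begin{proof}
For a semigroup $\Gamma$, let $\L_\Gamma$ be the set whose gaps are the $g$ smallest elements of $\N_0\setminus d\Gamma$. This is a semigroup counted by $m_g^{(d)}$. Conversely, each $\L$ counted by $m_g^{(d)}$ equals $\L_\Gamma$ for $\Gamma=\{n:dn\in\L\}$. So we need to count the semigroups $\Gamma$ that satisfy $\Gamma=\{n:dn\in\L_\Gamma\}$. This always holds for $\Gamma=\N_0$. Otherwise, it holds exactly when $df(\Gamma)$ is a gap of $\L_\Gamma$. The number of elements of $\N_0\setminus d\Gamma$ up to $df(\Gamma)$ is $g(\Gamma)+(d-1)f(\Gamma)$, which gives the formula.
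\end{proof}

\begin{theorem}\label{thm:chains}
There is a constant $C>0$ such that
$$m_g=C\theta^g+O(1.2^g),$$
where $\theta\approx1.2207$ is the positive root of $\theta^4=\theta+1$.
\end{theorem}

\begin{proof}
Every semigroup satisfies $g(\Gamma)>f(\Gamma)/2$. So for $d\ge3$, the semigroups $\Gamma$ in Lemma~\ref{lem:mgd} have $f(\Gamma)\le2g/5$, and $m_g^{(d)}=O(2^{g/5})$ uniformly in $d$. A semigroup of genus $g$ with a positive element below its Frobenius number has $\lambda_1\le g$, so only $d\le g$ need be considered. By Theorem~\ref{thm:gcd},
$$m_g=m_g^{(2)}+O(g\,2^{g/5}),$$
and $2^{1/5}<1.2$. By Lemma~\ref{lem:mgd},
$$m_g^{(2)}=[x^g]\frac{1+Z(x)}{1-x},\qquad\mbox{where }Z(x)=\sum_{\Gamma\ne\N_0}x^{g(\Gamma)+f(\Gamma)}.$$

Let $Z_3$ and $Z_4$ be the parts of $Z$ that come from semigroups with $f=3\lambda_1-1$ and with $f>3\lambda_1$, respectively. We claim that both converge at $x=1/1.2$. In the notation of Section~\ref{sec:model}, these semigroups have $f=2b$ and $b_1\ge(b-1)/3$. We bound those with $b_1<b/2$ by Lemmas~\ref{lem:start} and~\ref{lem:compare} and Proposition~\ref{prop:bound}, and the others by Corollary~\ref{cor:deep}. This shows that their number for a given $f$ is at most
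$$2^be^{-c_0b/3+o(b)}=6^{f/6+o(f)}.$$
Now $g+f$ is a convex combination of $5g/2$ and $5f/3$, so $x^{g+f}\le x^{5g/2}+x^{5f/3}$. The claim follows from Theorem~\ref{thm:Zhu}, because $1.2^{5/2}>1.55$ and $1.2^{5/3}>6^{1/6}$.

The semigroups of depth at most $3$ are described by their Kunz words, as in~\cite[Section 3]{Zhu}. The $i$-th letter $w_i$, for $1\le i<\lambda_1$, is the number of gaps congruent to $i$ modulo $\lambda_1$. A word on $\{1,2,3\}$ occurs if and only if there are no $i,j$ with $w_i=w_j=1$ and $w_{i+j}=3$. The genus is the sum of the letters, and $f=(q-1)\lambda_1+j$, where $w_j=q$ is the last occurrence of the largest letter. There are three cases.
\begin{itemize}
\item The words $1^n$ with $n\ge1$ have $g+f=2n$.
\item The words with largest letter $2$ have the form $w\,2\,1^n$, with $w$ an arbitrary word on $\{1,2\}$. Here $g+f=5+2n+\sum_i(w_i+2)$, the sum being over the letters of $w$.
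\item The words with largest letter $3$ consist of a word counted by $Z_3$ followed by an arbitrary word on $\{1,2\}$. Each appended letter $w_i$ adds $w_i+2$ to $g+f$.
\end{itemize}
Therefore
$$Z(x)=\frac{x^2}{1-x^2}+\frac{1}{1-x^3-x^4}\Big(\frac{x^5}{1-x^2}+Z_3(x)\Big)+Z_4(x).$$
The only zero of $1-x^3-x^4$ in the disk $|x|\le1/1.2$ is the simple zero $1/\theta$; the other three have modulus greater than $0.9$. The expression in parentheses is positive at $1/\theta$. Extracting coefficients gives $m_g^{(2)}=C\theta^g+O(1.2^g)$ with $C>0$.
\end{proof}

\end{document}
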